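\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Groups with the holomorph of an abelian group]{On groups whose holomorph is isomorphic\\ to that of an abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
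Let $A$ be an abelian group and let $G$ be any group whose holomorph is isomorphic to that of $A$. Following work of Mills, it was asked by Bekker and Nedov whether $G$ must be abelian. We show that the answer is no, already for $A$ torsion-free of rank three, and we determine all possible $G$ whenever $A$ has no element of order two. In the other direction, we prove that $G$ is isomorphic to $A$ whenever $A$ is a torsion group or is finitely generated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an element $g$ of a group $G$, denote by $\lambda(g)$ and $\rho(g)$ the permutations $x\mapsto gx$ and $x\mapsto xg^{-1}$ of $G$. The \emph{holomorph} of $G$ is the permutation group
\[ \Hol(G)=\lambda(G)\rtimes\Aut(G)=\rho(G)\rtimes\Aut(G).\]
It does not determine $G$ in general. For instance, the dihedral and generalized quaternion groups of order $16$ have isomorphic holomorphs. For abelian groups, the study of this phenomenon goes back to G. A. Miller \cite{Miller} and W. H. Mills \cite{Mills1,Mills2}. The two basic problems were formulated by I. Kh. Bekker and V. N. Nedov \cite{BN1} as follows.
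\begin{enumerate}[1.]
\item For which abelian groups does an isomorphism of holomorphs force an isomorphism of the groups?
\item If $A$ is abelian and $\Hol(G)\simeq\Hol(A)$, must $G$ be abelian?
\end{enumerate}
The earlier results closest to ours are these.
\begin{itemize}
\item Two finitely generated abelian groups with isomorphic holomorphs are isomorphic; see \cite{Mills1}.
\item A finite abelian group is determined by its holomorph among all groups; see \cite{Mills2}.
\item For an abelian group without elements of order two, there is a criterion for being determined by the holomorph among \emph{abelian} groups; see \cite{BN2}.
\end{itemize}
Further classes of groups are treated in \cite{Bekker,BN1,GG}. Our account of \cite{BN1,BN2,GG} is based on their published abstracts.

\vspace{1.5mm}

In this paper, the group $G$ is always arbitrary. First, in Section~\ref{sec2}, we shall find all $G$ with $\Hol(G)\simeq\Hol(A)$ for
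\begin{itemize}
\item abelian groups $A$ without elements of order two.
\end{itemize}
This answers the second problem in the negative. The least rank of a torsion-free counterexample $A$ is three, and in rank $2n+1$ the group $G$ may contain $\GL_n(\bZ)$. Then, in Section~\ref{sec3}, we shall prove that $\Hol(G)\simeq\Hol(A)$ implies $G\simeq A$ for
\begin{itemize}
\item all torsion abelian groups $A$;
\item all finitely generated abelian groups $A$.
\end{itemize}
The precise statements are Theorems~\ref{thm1} and~\ref{thm2}. Between them, they cover every torsion group and every torsion-free group $A$. The second one contains both of the above theorems of Mills, and its proof does not use them.

\vspace{1.5mm}

Both proofs rest on the power map $x\mapsto x^{-1}$. Taken on $A$, it is an element of the holomorph. Taken on $G$, it normalizes the holomorph and exchanges $\lambda(G)$ with $\rho(G)$. The latter fact is classical; see \cite{Tsang} for this and other power maps. Inversion on $G$ therefore carries $A$ to a second abelian normal subgroup, and we recover $G$ by comparing the two. Standard facts on divisible, cocyclic and basic subgroups are used freely, and may be found in \cite{Fuchs}.

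\vspace{1.5mm}

We do not obtain a classification for mixed groups with elements of order two. Example~\ref{ex mixed} shows that counterexamples of a different kind occur among them.

\section{Groups without elements of order two}\label{sec2}

Given an abelian group $K$, write $X^*=\Hom(X,K)$ for any abelian group $X$. We call $X$ \emph{$K$-reflexive} if the evaluation map $X\rightarrow X^{**}$ is bijective. Elements of the holomorph of an abelian group are written as pairs $(a,\gamma)$, standing for the map $x\mapsto a+\gamma x$, and $\gamma$ is called the \emph{linear part}. Put
\[\cG(K,X)=\{(a,\gamma)\in\Hol(K\oplus X):\gamma\mbox{ fixes $K$ pointwise}\}.\]
A triple $(K,U,X)$ of abelian groups will be called \emph{admissible} if
\begin{enumerate}[(1)]
\item $U$ and $X$ are $K$-reflexive;
\item $\Hom(K,W)=0$ for $W=U,U^*,X,X^*$;
\item $\Hom(W,W')=0$ for any two different entries $W,W'$ of the list $U,X,X^*$;
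\item $\Hom(\Aut(X),K)=0$.
\end{enumerate}
We shall prove:

\begin{thm}\label{thm1}
Let $A$ be an abelian group without elements of order two, and let $G$ be any group. Then $\Hol(G)\simeq\Hol(A)$ if and only if
\[ A\simeq K\oplus U\oplus X\oplus X^*\quad\mbox{and}\quad G\simeq U^*\times\cG(K,X)\]
for some admissible triple $(K,U,X)$.
\end{thm}

Here $G$ is abelian exactly when $X=0$. That case is the subject of \cite{Bekker,BN2}, and we claim no novelty for it.

\begin{example}\label{ex free}
Split the primes into two infinite sets $S$ and $S'$. For a set $\Pi$ of primes, let $Q_\Pi$ be the subgroup of $\bQ$ generated by the $1/p$ with $p\in\Pi$. Take $K=Q_{S\cup S'}$. A homomorphism between subgroups of $\bQ$ is multiplication by a rational number. It follows that $Q_S^*=Q_{S'}$ and $Q_{S'}^*=Q_S$, that $Q_S$ has endomorphism ring $\bZ$, and that $\Hom(Q_\Pi,Q_{\Pi'})=0$ when $\Pi\setminus\Pi'$ is infinite. As $\GL_n(\bZ)$ has finite abelianization, the triple $(K,0,Q_S^n)$ is admissible for all $n\geq1$. Hence, the torsion-free abelian group $K\oplus Q_S^n\oplus Q_{S'}^n$ and the non-abelian group
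\[\left\{\begin{pmatrix}1&y&k\\0&\alpha&x\\0&0&1\end{pmatrix}:k\in K,\ x\in Q_S^n,\ y\in Q_{S'}^n,\ \alpha\in\GL_n(\bZ)\right\}\]
have isomorphic holomorphs. For $n=1$ the former has rank three. This is least possible, because $X\neq0$ forces $K\neq0$ and $X^*\neq0$ in Theorem~\ref{thm1}.
\end{example}

\subsection{Preliminaries}\label{prelim}

In this subsection, $A$ is any abelian group. Put $H=\Hol(A)$ and $\Gamma=\Aut(A)$. We regard $A$ and $\Gamma$ as subgroups of $H$, and we write $\iota=(0,-1)$. Note that $C_H(A)=A$. We have
\begin{gather}
\label{comm}(a,\gamma),(b,\beta)\mbox{ commute}\iff\gamma\beta=\beta\gamma\mbox{ and }(\gamma-1)b=(\beta-1)a,\\
\label{conj}(a,\gamma)(0,\beta)(a,\gamma)^{-1}=(a-\beta'a,\beta'),\mbox{ where }\beta'=\gamma\beta\gamma^{-1}.
\end{gather}
For $K\leq A$, we view $\Hom(A/K,K)$ as a group of endomorphisms of $A$. The product of any two of them is zero, so $1+\Hom(A/K,K)$ is an abelian subgroup of $\Gamma$.

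\begin{definition}
A subgroup $L$ of $H$ is a \emph{base} if some isomorphism $H\simeq\Hol(G)$, for some group $G$, carries $L$ onto $\lambda(G)$.
\end{definition}

Our task is to find the bases of $H$ up to isomorphism.

\begin{lem}\label{base lem}
Let $L$ be a base and put $R=C_H(L)$. Then $R$ is a base and $C_H(R)=L$. Moreover, there exist $\Delta\leq H$ and $\tau\in\Aut(H)$ with $\tau^2=1$ such that
\begin{enumerate}[(a)]
\item $H=L\rtimes\Delta$, and conjugation gives an isomorphism $\Delta\simeq\Aut(L)$;
\item $\tau(L)=R$, $\tau$ fixes $\Delta$ pointwise, and $l\tau(l)\in\Delta$ for all $l\in L$;
\item $\tau$ inverts every element of $L\cap R=Z(L)$ and is trivial on $H/LR$.
\end{enumerate}
\end{lem}
\begin{proof}
In $\Hol(G)$, the subgroups $\lambda(G)$ and $\rho(G)$ are the centralizers of each other. Take $\Delta=\Aut(G)$ and let $\tau$ be conjugation by $x\mapsto x^{-1}$. It fixes $\Aut(G)$ pointwise and exchanges $\lambda(g)$ with $\rho(g)$. All claims follow.
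\end{proof}

Whenever a base $L$ is given, the symbols $R,\Delta,\tau$ will have this meaning, and we put
\[ B=\tau(A),\quad C=A\cap B.\]
Then $B$ is an abelian base and $\tau(C)=C$. For a normal subgroup $N$ of $H$, let $\Psi_N$ be its group of linear parts, and put
\[ A_N=A\cap N,\quad P_N=\{a\in A:(a,\gamma)\in N\mbox{ for some }\gamma\}.\]

\begin{lem}\label{normal lem}
For $N\lhd H$, both $A_N$ and $P_N$ are characteristic subgroups of $A$, and
\[ 2P_N\leq A_N\leq P_N,\quad (\gamma-1)A\leq A_N\mbox{ for all }\gamma\in\Psi_N.\]
In particular, $A_N\neq0$ if $N\neq1$. For a base $L$, we have
\[ A_R=\Fix(\Psi_L),\quad A_L=\Fix(\Psi_R),\quad A_L\cap A_R\leq C.\]
\end{lem}
\begin{proof}
The commutators of $(a,\gamma)\in N$ with $b\in A$ and with $\iota$ are the translations by $(\gamma-1)b$ and $2a$. The set $P_N$ is $\Gamma$-invariant and is a union of cosets of $A_N$. It is closed under addition because $a+\gamma b\equiv a+b$ modulo $A_N$. The claims on $L$ follow from Lemma~\ref{base lem}.
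\end{proof}

\begin{lem}\label{delta lem}
Let $L$ be a base and put $K=A_L\cap A_R$. Suppose that $\delta\in\Delta$ centralizes $L/K$, and that $\iota\delta\iota^{-1}$ and $\delta^{-1}$ induce the same automorphism of $L$. Then the linear part of $\delta$ has square $1$.
\end{lem}
\begin{proof}
Applying $\tau$, we see that $\delta$ centralizes $R/K$. Write $\iota=jr$ with $j\in\Delta$ and $r\in R$. Then $j$ acts on $L$ as $\iota$ does, so $j\delta j^{-1}=\delta^{-1}$ by Lemma~\ref{base lem}(a). Thus $\iota\delta\iota^{-1}\equiv\delta^{-1}$ modulo $K$. But $\iota\delta\iota^{-1}$ and $\delta$ have the same linear part.
\end{proof}

\subsection{Two constructions}

In this subsection, let $X$ be $K$-reflexive, put $Y=X^*$, and assume that $\Hom(K,X)=\Hom(K,Y)=0$. Let $N$ be the Heisenberg group on the set $K\times X\times Y$, with product
\[(k,x,y)(k',x',y')=(k+k'+y(x'),\,x+x',\,y+y').\]
It is acted on coordinatewise by
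\[ T=\{(\kappa,\alpha,\beta)\in\Aut(K)\times\Aut(X)\times\Aut(Y):(\beta y)(\alpha x)=\kappa(y(x))\mbox{ for all }x,y\}.\]
The projections of $T$ to $\Aut(K)\times\Aut(X)$ and to $\Aut(K)\times\Aut(Y)$ are isomorphisms, the latter by reflexivity.

\begin{prop}\label{dual prop}
We have $\Hol(K\oplus X)\simeq N\rtimes T\simeq\Hol(K\oplus Y)$.
\end{prop}
\begin{proof}
Every automorphism of $K\oplus X$ preserves $K$. Letting $(k,x,y)$ correspond to $(k+x,1+y)$ therefore gives the first isomorphism. The map
\[(k,x,y)\mapsto(y(x)-k,\,y,\,x)\]
is a $T$-equivariant isomorphism from $N$ to the group defined in the same way with $X$ and $Y$ exchanged. This gives the second one.
\end{proof}

Write $\kappa:N\rtimes T\rightarrow\Aut(K)$ for the natural map, and $T_1\simeq\Aut(X)$ for its kernel on $T$. Then $\cG(K,X)=\ker\kappa=N\rtimes T_1$. An element centralizing $K\oplus X$ is a translation, and $Y$ separates the points of $X$. So the centralizers of $N$ and of $\cG(K,X)$ in $N\rtimes T$ both equal $K$.

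\begin{lem}\label{aut lem}
Assume that $(K,0,X)$ is admissible and that $K$ has no element of order two. Then every automorphism $f$ of $\cG(K,X)$ is induced by an element of $N\rtimes T$.
\end{lem}
\begin{proof}
The center $K$ is preserved, so $f$ acts on $\cG(K,X)/K=V\rtimes T_1$, where $V=X\oplus Y$. The group $V$ has no element of order two. The commutator of $N$ defines a non-degenerate $T_1$-invariant pairing $\omega:V\times V\rightarrow K$.

We first show that $f(V)=V$. The element $\sigma=(1,-1,-1)$ of $T_1$ inverts $V$ and is central modulo $V$. Let $t\in T_1$ be the projection of $f(\sigma)$ and put $V_0=V\cap f(V)$. Then $t^2=1$, and $t$ inverts $V_0$ and is trivial on $V/V_0$. With $V^{\pm}=\ker(t\mp1)$, we obtain
\[ 2V^-\leq V_0\leq V^-,\quad 2V\leq V^++V^-,\quad\omega(V^-,V^+)=0.\]
Let $s\in T_1$ be the projection of an element of the abelian normal subgroup $f(V)$. Then $s$ is trivial on $V_0$, hence on $V^-$, and $(s-1)V\leq V_0\leq V^-$. So $(s-1)V$ is orthogonal to both $V^-$ and $V^+$, which forces $s=1$. Thus $f(V)\leq V$, and the same holds for $f^{-1}$.

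By (3), the map induced on $V$ preserves $X$ and $Y$. As $f$ respects commutators, the maps induced on $K,X,Y$ form an element of $T$. We may thus assume that they are trivial. Then $f$ acts on $N$ through an element of $\Hom(V,K)=Y\oplus X$, that is, as an inner automorphism of $N$. We may thus assume that $f$ is trivial on $N$. Now $f(g)g^{-1}$ centralizes $N$ for all $g$, so $g\mapsto f(g)g^{-1}$ defines a homomorphism $T_1\rightarrow K$. It is trivial by (4).
\end{proof}

\begin{prop}\label{fold prop}
Under the hypotheses of Lemma~$\ref{aut lem}$, we have
\[\Hol(\cG(K,X))\simeq\Hol(K\oplus X\oplus Y).\]
\end{prop}
\begin{proof}
Let $Q$ be the group of pairs $(p,q)$ of elements of $N\rtimes T$ with $\kappa(p)=\kappa(q)$. We show that both sides are isomorphic to $Q/\{(k,k):k\in K\}$.

Let $(p,q)$ act on $\cG(K,X)$ by $g\mapsto pgq^{-1}$. This maps $Q$ onto $\Hol(\cG(K,X))$ by Lemma~\ref{aut lem}. The kernel consists of the pairs $(p,p)$ with $p$ centralizing $\cG(K,X)$, as required.

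Next, by Proposition~\ref{dual prop}, regard $p$ as an element of $\Hol(K\oplus X)$, and let $q'\in\Hol(K\oplus Y)$ correspond to $q$. Their linear parts agree on $K$. Hence
\[ u+w\mapsto p(u)+q'(w)\qquad(u\in K\oplus X,\ w\in K\oplus Y)\]
is a well-defined element of $\Hol(K\oplus X\oplus Y)$. The resulting homomorphism from $Q$ is onto, since by (2) and (3) all automorphisms preserve $K\oplus X$ and $K\oplus Y$. In its kernel, $p$ and $q'$ are the translations by $k$ and $-k$ for some $k\in K$. This means that $(p,q)=(k,k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

From now on in this section, $A$ has no element of order two.

\begin{lem}\label{split lem}
For every base $L$, we have $L=A_L\rtimes\Psi_L$ and
\[\Psi_L=\{\gamma\in\Gamma:(\gamma-1)A_R=0\mbox{ and }(\gamma-1)A\leq A_L\}.\]
Moreover, $A/A_L$ has no element of order two.
\end{lem}
\begin{proof}
The last claim holds because $A_L=\Fix(\Psi_R)$. It gives $P_L=A_L$, so $L=A_L\rtimes\Psi_L$, and likewise for $R$. The displayed set contains $\Psi_L$ by Lemma~\ref{normal lem}. If $\gamma$ lies in it and $\beta\in\Psi_R$, then both products of $\gamma-1$ and $\beta-1$ vanish. So $\gamma$ centralizes $R$ and lies in $L$.
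\end{proof}

Decompositions of the following kind are known from the work of Bekker; see \cite{Bekker,BN2,GG}.

\begin{lem}\label{abelian lem}
Let $B$ be an abelian base and $C=A\cap B$. Then $A=C\oplus V$, where $V$ is $C$-reflexive and $\Hom(C,V)=0$, and $B=C\times(1+\Hom(V,C))$.
\end{lem}
\begin{proof}
Lemma~\ref{split lem} gives $B=C\times(1+\Hom(A/C,C))$. In particular, $B$ has no element of order two. Since $H\simeq\Hol(B)$, we may exchange the roles of $A$ and $B$. So $A=C\oplus V$, where conjugation identifies $V$ with $\Hom(B/C,C)$. By (\ref{conj}), this says that $V$ is $C$-reflexive. Finally, $\Hom(C,V)=0$ because $C$ is characteristic in $A$.
\end{proof}

\begin{proof}[Proof of sufficiency]
Let $(K,U,X)$ be admissible. The natural isomorphism $\Hom(W,W'^*)\simeq\Hom(W',W^*)$ shows that (3) also holds for the list $U^*,X,X^*$. Hence Proposition~\ref{dual prop} applies to $K\oplus X\oplus X^*$ and $U$, and gives
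\[\Hol(K\oplus U\oplus X\oplus X^*)\simeq\Hol(K'\oplus X\oplus X^*),\mbox{ where }K'=K\oplus U^*.\]
Next, $\Hom(X,K')=X^*$ and $(K',0,X)$ is admissible. For (4), note that $U^*$ embeds in a direct power of $K$. Since $\cG(K',X)\simeq U^*\times\cG(K,X)$, Proposition~\ref{fold prop} finishes the proof.
\end{proof}

\begin{proof}[Proof of necessity]
Let $L\simeq G$ be a base. Apply Lemma~\ref{abelian lem} to $B=\tau(A)$, so that $A=C\oplus V$.

\vspace{1.5mm}

\emph{Step 1: the splitting of $V$.} The restriction of $\tau$ to $C$ extends to an automorphism of $A$, so it preserves $C\cap L$. Hence $C\cap L=C\cap R$. Call this group $K$. By Lemma~\ref{normal lem}, it equals $A_L\cap A_R$.

The automorphism which is $-1$ on $C$ and $1$ on $V$ preserves $A_L$. So $c+v\in A_L$ implies $2v\in A_L$, and then $v\in A_L$ by Lemma~\ref{split lem}. The same holds for $R$, whence
\[ A_L=K\oplus X,\quad A_R=K\oplus X',\quad\mbox{where }X=V\cap L,\ X'=V\cap R.\]
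Clearly $X\cap X'=0$. For $v\in V$, write $\tau(v)=(c,1+y)$ with $c\in C$. By Lemma~\ref{base lem}(c), the element $v^{-1}\tau(v)=(c-v,1+y)$ lies in $LR=(A_L+A_R)\Psi_L\Psi_R$. So $v\in X\oplus X'$, and we obtain
\[ A=C\oplus X\oplus X'.\]

\emph{Step 2: the structure of $L$.} Since $A_L$ and $A_R$ are characteristic, all homomorphisms $X\rightarrow C\oplus X'$ and $X'\rightarrow C\oplus X$ have image in $K$. In particular, $\Hom(X,C)=X^*$. As a summand of $V$, the group $X$ is $C$-reflexive, and so it is $K$-reflexive. By Lemma~\ref{split lem}, we have
\[\tau(A_R)=B\cap L=K\times(1+X^*).\]
Since $\tau(K)=K$, this shows that $X'\simeq X^*$.

Put $E=\Hom(C/K,K)$, extended by zero on $V$. All automorphisms of $A$ preserve $C$ and $A_L$, so Lemma~\ref{split lem} yields
\[ L=(1+E)\times G_1,\quad G_1=\{(a,\gamma)\in L:\gamma\mbox{ is trivial on }C\}\simeq\cG(K,X).\]
It follows that the common kernel of $E$ on $C$ is $C\cap\Fix(\Psi_L)=K$.

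\vspace{1.5mm}

\emph{Step 3: the splitting of $C$.} For $f\in\Hom(E,K)$, let $\delta_f\in\Delta$ induce the automorphism of $L$ which is trivial on $G_1$ and sends $(0,1+e)$ to $(-f(e),1+e)$. Then $f\mapsto\delta_f$ is a homomorphism. Let $\gamma$ be the linear part of $\delta_f$. Since $\iota$ inverts $K$, normalizes $G_1$ and centralizes $1+E$, Lemma~\ref{delta lem} gives $\gamma^2=1$.

Now $\gamma$ is trivial on $K$ and $A_L/K$. It is also trivial on $A_R/K$, because $\tau$ fixes $\delta_f$. Moreover $\gamma e\gamma^{-1}=e$, and so $e\gamma=e$, for all $e\in E$. Thus $\gamma$ is trivial on $C/K$. Altogether $\gamma=1+\phi$ with $\phi\in\Hom(A/K,K)$, and $\gamma^2=1$ forces $\phi=0$. So $\delta_f$ lies in $A$. Being fixed by $\tau$, it lies in $C$.

By (\ref{conj}), we have $e(\delta_f)=f(e)$ for all $e\in E$. So the evaluation map $C\rightarrow\Hom(E,K)$, whose kernel is $K$, restricts to an isomorphism on the subgroup $U=\{\delta_f\}$. Therefore $C=K\oplus U$, $E=U^*$, and $U$ is $K$-reflexive. The groups $A$ and $L$ now have the required form.

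\vspace{1.5mm}

\emph{Step 4: admissibility.} We have proved (1). Condition (3) follows from $\Hom(C,V)=0$ and the first sentence of Step 2. As $K$ is characteristic in $A$, condition (2) holds for $U,X,X^*$.

Let $\theta\in\Hom(K,U^*)$. Since $\Hom(X,U^*)\simeq\Hom(U,X^*)=0$, the map $\theta$ kills the image of every element of $X^*$. Hence $(k+x,\gamma)\mapsto\theta(k)$ is a homomorphism $\tilde\theta:G_1\rightarrow U^*$. Then $(e,g)\mapsto(e+\tilde\theta(g),g)$ is an automorphism of $U^*\times G_1\simeq L$. It is induced by $H$ and so preserves $K$, which gives $\theta=0$.

Finally, let $\chi\in\Hom(\Aut(X),K)$. Multiply each element of $L$ by $\chi(\alpha)$, where $\alpha$ is the automorphism that it induces on $A_L/K=X$. This is an automorphism of $L$, so it is induced by some $(a,\gamma)\in H$. Extend $\alpha\in\Aut(X)$ by the identity on $C\oplus X'$. Then (\ref{conj}) gives $\chi(\alpha)=a-\alpha a\in K\cap X=0$. This proves (4).
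\end{proof}

\section{Torsion groups and finitely generated groups}\label{sec3}

In this section, elements of order two are allowed. We keep the notation of Subsection~\ref{prelim}. We shall prove:

\begin{thm}\label{thm2}
Let $A$ be a torsion or finitely generated abelian group, and let $G$ be any group. If $\Hol(G)\simeq\Hol(A)$, then $G\simeq A$.
\end{thm}

Lemma~\ref{split lem} is no longer available. Instead, we shall show that most bases are transitive on $A$, and describe these by products on $A$. The description by products, and the use of elementary automorphisms to restrict them, are due to A. Caranti and F. Dalla Volta \cite{CDV} in the case of abelian regular subgroups and finitely generated $A$.

\subsection{Invariant products}

In this subsection, $A$ is a non-zero $2$-group or is finitely generated. In the first case, let $(v_i)$ be a basis of a basic subgroup. In the second, let $(v_i)$ generate the infinite and the $2$-primary summands in a decomposition into infinite and primary cyclic groups. The $v_i$ give a basis of $A/2A$.

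For distinct members $v,w$ with orders $o(w)\leq o(v)\leq\infty$, there is an automorphism $t=t_{v,w}$ which sends $v$ to $v+w$, fixes the other $v_i$, and satisfies $(t-1)A=\langle w\rangle$. If $o(w)<o(v)$, then $t$ is trivial on $A[2]$. When the $v_i$ have a largest order, let $J$ be generated by $2A$ and the $v_i$ of smaller order.

Suppose that $A$ is a $2$-group and the orders of the $v_i$ are bounded. Then $A=D\oplus A_0$, where $D$ is divisible and $A_0=\bigoplus\langle v_i\rangle$ has exponent $2^e$, say. In this case, put
\[ M=\begin{cases}D[2]&\mbox{if }D\neq0,\\2^{e-1}A&\mbox{if }D=0.\end{cases}\]
Statements about $J$ or $M$ apply when these are defined.

\begin{lem}\label{char lem}
The following hold.
\begin{enumerate}[(a)]
\item The characteristic subgroups containing $2A$ form a chain, and the proper ones lie in $J$.
\item Every element of $A[2]\setminus M$ is moved by an automorphism which is trivial on $A/2A$.
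\item Every non-zero characteristic subgroup contains $M$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Q\geq2A$ be characteristic. Let $q\in Q$ be a sum of distinct $v_i$, and let $v$ be a term of largest order. Applying $t_{v,w}$ shows that $Q$ contains every other member $w$ with $o(w)\leq o(v)$, and hence also $v$. So $Q/2A$ is spanned by a set of $v_i$ which is closed downwards with respect to order. This proves (a).

An element $s\in A[2]\setminus M$ has a non-zero coordinate at some $v_i$, with $o(v_i)<2^e$ if $D=0$. Choose $w\in2A$ of the same order as $v_i$, lying in $D$ if $D\neq0$, and in a summand $\langle v_j\rangle$ of order $2^e$ otherwise. The automorphism $v_i\mapsto v_i+w$ is trivial on $A/2A$ and changes $s$ by a non-zero element of $M$. This proves (b). It also proves (c), since $\Gamma$ is transitive on $M\setminus\{0\}$.
\end{proof}

\begin{lem}\label{product lem}
Let $P\geq2A$ be characteristic. Let $b:P\times A\rightarrow A$ be biadditive, with $b(2A,A)=0$ and $b(\gamma x,\gamma y)=\gamma b(x,y)$ for all $\gamma\in\Gamma$.
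\begin{enumerate}[(a)]
\item If $P=A$, then $b$ is symmetric.
\item We have $b(P\cap J,J)=0$. If the $v_i$ have no largest order, then $b=0$.
\item The values of $b$ lie in $M$.
\end{enumerate}
\end{lem}
\begin{proof}
The value $b(x,y)$ lies in $A[2]$ and depends only on $x,y$ modulo $2A$. So (c) follows from Lemma~\ref{char lem}(b).

For (a), let $t=t_{v,w}$. Applying $t$ to $b(v,w)$ and to $b(v,v)$ gives
\[ b(w,w)=(t-1)b(v,w),\quad b(v,w)+b(w,v)+b(w,w)=(t-1)b(v,v).\]
So $c=b(v,w)+b(w,v)$ lies in $(t-1)A[2]$. If $o(w)<o(v)$, then $c=0$. If the orders are equal, then by symmetry $c\in\langle v\rangle\cap\langle w\rangle=0$.

For (b), suppose that $o(w)<o(v)$ and that the class of $x\in P$ in $A/2A$ does not involve $v$. Applying $t_{v,w}$ to $b(x,v)$ gives $b(x,w)=0$. Both claims follow.
\end{proof}

\begin{prop}\label{regular prop}
Let $L$ be a base.
\begin{enumerate}[(a)]
\item If $P_L=A$ and $2A\leq A_R\leq A_L$, then $L$ is abelian, so that $L=R$.
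\item If $P_L=P_R=A$, then $L$ is abelian and consists of the elements
\[ [x]=(x,\ y\mapsto y+x\cdot y)\qquad(x\in A)\]
for a commutative, biadditive, $\Gamma$-invariant product on $A$. Its annihilator is $A_L$ and contains all products. We have $[x][y]=[x+y+x\cdot y]$.
\end{enumerate}
\end{prop}
\begin{proof}
In (a), an element of $R\cap\Gamma$ fixes $P_L=A$ by (\ref{comm}). So for each $x\in P_R$ there is a unique element $(x,1+b(x,-))$ in $R$. By Lemma~\ref{normal lem}, we have $b(x,-)\in\Hom(A/A_R,A_R)$. This map depends only on $x$ modulo $A_R$, and vanishes exactly when $x\in A_R$. Multiplying two elements of $R$ shows that $b$ is biadditive, and $b$ is invariant because $R$ is normal.

By Lemmas~\ref{char lem}(a) and~\ref{product lem}, the map $b$ is symmetric if $P_R=A$, and vanishes on $P_R\times P_R$ otherwise. So $R$ is abelian by (\ref{comm}).

In (b), both $A_L$ and $A_R$ contain $2A$. By Lemma~\ref{char lem}(a) and symmetry, we may assume that $A_R\leq A_L$. The above then applies.
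\end{proof}

\subsection{Bases for $2$-groups}

In this subsection, $A$ is a non-zero $2$-group and $D$ is its maximal divisible subgroup. A subgroup $K$ of $A$ will be called \emph{exceptional} if, for some finite $X$, either
\begin{itemize}
\item $A=K\oplus X$ and $K\simeq\bZ(2^\infty)$; or
\item $A=\langle v_0\rangle\oplus X$ and $K=2A$, where $o(v_0)=4$ and $2X=0$.
\end{itemize}

\begin{prop}\label{transitive prop}
Let $L$ be a base with $A_L=A_R=K$. If $K$ is not exceptional, then $P_L=P_R=A$.
\end{prop}
\begin{proof}
By symmetry, it suffices to assume that $\bar A=A/P_R\neq0$ and to show that $K$ is exceptional. Write $\Psi_L=1+Y$, where $Y\leq\Hom(A/K,K)$. The common kernel of $Y$ is $K$. By (\ref{comm}), we have $L\cap\Gamma=1+Y_0$, where $Y_0=\Hom(\bar A,K)$.

For $f\in\Hom(Y,K)$, the map $(x,1+y)\mapsto(x-f(y),1+y)$ is an automorphism of $L$, so it is induced by $H$. From (\ref{conj}) we obtain:
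\begin{equation}\label{eval}
\mbox{for each $f\in\Hom(Y,K)$ there is $a\in A$ with $f(y)=y(a)$ for all $y\in Y_0$.}
\end{equation}

\emph{Step 1: $\bar A$ is reduced.} Suppose that it has a summand $\bZ(2^\infty)$. Since $2P_R\leq K$, doubling maps this summand onto a non-zero divisible subgroup of $A/K$. Some $y\in Y$ is non-zero there, so $K$ contains a copy $D_1$ of $\bZ(2^\infty)$. Then $Y_0$ contains the $2$-adic integers, and hence a free abelian group of infinite rank. As $D_1$ is injective, there is $f:Y\rightarrow D_1$ with $f(Y_0)=D_1$. This contradicts (\ref{eval}), because $a$ has finite order.

\vspace{1.5mm}

\emph{Step 2: $K$ is cocyclic.} By Step 1, there are $\chi:\bar A\rightarrow\bZ/2\bZ$ and $a_0\in A$ with $\chi(a_0)=1$. Given an endomorphism $\theta$ of $K$, apply (\ref{eval}) to $f(y)=\theta(y(a_0))$. Evaluating at $y=\chi(-)s$ gives $\theta(s)=\chi(a)s$ for all $s\in K[2]$. So every endomorphism acts on $K[2]$ as $0$ or $1$. Thus $K$ is indecomposable, that is, cyclic or isomorphic to $\bZ(2^\infty)$.

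\vspace{1.5mm}

\emph{Step 3: $A/K$ is finite.} If $K$ is finite, then $|K|$ kills $Y$ and $A/K$, and $K$ is injective among the groups killed by $|K|$. Otherwise $K$ is injective. So in either case $Y_0$ maps onto $\Hom(\bar A[2],K)$, and by (\ref{eval}) the evaluation map $\bar A\rightarrow\Hom(Y_0,K)$ is onto. If $\bar A$ had infinite cardinality $\mathfrak m$, then so would $\bar A[2]$ by Step 1, and we would get $|\Hom(Y_0,K)|\geq2^{\mathfrak m}$. Hence $\bar A$ and $Y_0$ are finite.

It follows that $(2A+K)/K$ is finite. So $A$ is a direct sum of cocyclic groups, almost all of order two. Suppose that $A/K$ has infinite cardinality $\mathfrak m$. Then $A$ has an elementary abelian summand $E$ of cardinality $\mathfrak m$, and some $y\in Y$ is non-zero on $E$. Its conjugates under $\Aut(E)$ restrict to all the non-zero maps $E\rightarrow K[2]$, so $|Y|\geq2^{\mathfrak m}$. On the other hand, $(x,1+y)\mapsto x+K$ induces an embedding of $Y/Y_0$ in $A/K$. This is a contradiction.

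If $K$ is infinite, then it is now exceptional.

\vspace{1.5mm}

\emph{Step 4: $A$ is finite, of exponent $2^e$.} By Lemma~\ref{char lem}(a), we have
\[0\neq K\leq P_R\leq J=A[2^{e-1}].\]
So $e\geq2$. If $e=2$, then $|K|=2$ kills $A/K$, and $K=2A$ is exceptional.

Suppose that $e\geq3$. Take $a\in A$ of order $2^e$ and write $a=r\delta$ with $r\in R$ and $\delta\in\Delta$. Then $\delta=(a',1+y)$, where $y\in\Hom(A/K,K)$ and $a'\in a+P_R$ has order $2^e$. Both $a$ and $r$ centralize $K$ and $R/K$. So $\delta$ acts on $R$ through an element of $\Hom(R/K,K)$, and has order at most $2^{e-1}$. Also $\iota$ inverts $K$ and centralizes $R/K$, so Lemma~\ref{delta lem}, applied to $R$, gives $2y=0$. But then $\delta^4$ is the translation by $4a'$, and $\delta$ has order $2^e$. This is a contradiction.
\end{proof}

\begin{lem}\label{exceptional lem}
Let $L$ be a base such that $K=A_L$ is exceptional and $K\leq A_R$. Then $L\simeq A$.
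\end{lem}
\begin{proof}
Put $Y=\Hom(A/K,K)$ and $n=|Y|=|A/K|$. Then $L$ lies in $N=A\rtimes(1+Y)$, and the commutator is a non-degenerate pairing on the group $N/K$ of order $n^2$. Since $\tau(K)=K$, we have
\[ n\geq|\Psi_L|=|L/K|=|R/K|\geq|C_N(L)/K|=n^2/|L/K|.\]
So $\Psi_L=1+Y$. Hence $L=\{(x,1+y):x+K=d(y)\}$ for a $\Gamma$-equivariant homomorphism $d:Y\rightarrow A/K$, and $2d=0$ by Lemma~\ref{normal lem}. By (\ref{comm}), the group $L$ is abelian if the $\Gamma$-invariant form $\beta(y,y')=y(d(y'))\in K[2]$ is symmetric.

Take a cyclic basis of $X$, together with $v_0$ in the second exceptional case, and take the dual basis of $Y$. Any two of its members may be labelled $y,y'$ so that some element of $\Gamma$ sends $y$ to $y+y'$ and fixes $y'$. In the first case, this is because $\Aut(X)$ induces all of $\Aut(Y)$. In the second, use $\Aut(X)$ and the maps $t_{v_0,w}$. Invariance of $\beta(y,y')$ gives $\beta(y',y')=0$, and invariance of $\beta(y,y)$ then gives $\beta(y,y')=\beta(y',y)$. So $L$ is abelian.

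In the first case, $L\simeq K\oplus Y\simeq A$. In the second, $|L|=|A|$ and $L$ has at most two squares. An elementary abelian base is a minimal normal subgroup of $H$, whereas $0\neq K<L$. So $L$ has exactly two squares, and $L\simeq A$.
\end{proof}

\begin{lem}\label{theta lem}
Let $L=\{[x]:x\in A\}$ be a base as in Proposition~$\ref{regular prop}$(b). Assume that the product is non-zero and that $A_L$ is not exceptional. Then there is an isomorphism $\theta:A\rightarrow L$ such that
\[\theta(Q)=\{[x]:x\in Q\}\mbox{ for all subgroups $Q\geq M$.}\]
\end{lem}
\begin{proof}
By Lemma~\ref{product lem}, we have $A=D\oplus A_0$ with $e\geq1$, as well as $J\cdot J=0$ and $A\cdot A\subseteq M$. By Lemma~\ref{char lem}, we have $M\leq A_L\leq J$. Note that $[x]^2=[2x+x\cdot x]$ and $[x]^4=[4x]$.

We claim that $v\cdot v=0$ for every basis member $v$ of order two. Otherwise $e=1$ and $A_L=J=D\neq0$. Then $v\cdot v$ is a non-zero element of $D$ fixed by $\Aut(D)$, so $D\simeq\bZ(2^\infty)$. Since $A_L$ is not exceptional, there is another basis member $w$. Applying $t_{w,v}$ to $w\cdot w\in D$ gives $v\cdot v=0$, proving the claim.

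There is thus a homomorphism $\theta$ with $\theta(x)=[x]$ for $x\in D$ and for $x=v_i$. It satisfies $\theta(x)\equiv[x]$ modulo $M$ for all $x$. It now suffices to show that $\theta$ is the identity on $M$. This is clear if $D\neq0$ or $e\geq3$.

In the remaining case $D=0$ and $e=2$. The map $x\mapsto x\cdot x$ is additive and kills $J=A[2]$. So $x\cdot x=\eta(2x)$ for an endomorphism $\eta$ of $M=2A$ commuting with $\Gamma$. Since $\Gamma$ induces all of $\Aut(M)$, we have $\eta\in\{0,1\}$. If $\eta=1$, then $L$ is elementary abelian and hence minimal normal in $H$, contrary to $0\neq A_L<L$. So $\eta=0$, and $\theta$ is the identity on $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

Let $L$ be a base of $H$. We need to show that $L\simeq A$, and we may assume that $A\neq0$.

\begin{proof}[Proof for $2$-groups]
By Proposition~\ref{transitive prop} applied to $B=\tau(A)$, either $C$ is exceptional or $P_B=A$. In both cases $D\leq C$, and so $\tau(D)=D$. The subgroup $D\cap L$ is characteristic in $D$, so it equals $D\cap R$, and it is either $D$ or bounded. If it is bounded, then $(\gamma-1)D=0$ for all $\gamma\in\Psi_L$, whence $D\leq A_R$. Thus, we always have
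\begin{equation}\label{D in}D\leq A_L\cap A_R.\end{equation}

Suppose first that $C$ is exceptional. Then $C=D$ or $C=M$, so $A_L\cap A_R=C$. Moreover, one of $A_L$ and $A_R$ equals $C$. In the first exceptional case this is Lemma~\ref{char lem}(c) for $X$, and in the second it is Lemma~\ref{char lem}(a). Since $L\simeq R$, Lemma~\ref{exceptional lem} gives $L\simeq A$.

Suppose now that $C$ is not exceptional. It is enough to prove that $A_L=A_R$. Indeed, if this group is exceptional, then Lemma~\ref{exceptional lem} applies. Otherwise, Propositions~\ref{transitive prop} and~\ref{regular prop}(b) show that $L$ comes from a product, and then either $L=A$ or Lemma~\ref{theta lem} applies.

So assume that $A_L\neq A_R$. Write $B=\{[x]:x\in A\}$ as in Proposition~\ref{regular prop}(b), so that $C$ is the annihilator of the product. The product is non-zero, for otherwise $\tau$ would restrict to an automorphism of $A$ taking $A_L$ to $A_R$. Take $\theta:A\rightarrow B$ from Lemma~\ref{theta lem}. Then $\theta^{-1}\tau$ is an automorphism of $A$, so it preserves $A_L$ and $A_R$, both of which contain $M$. Hence
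\begin{equation}\label{BR}B\cap R=\{[x]:x\in A_L\}\quad\mbox{and}\quad B\cap L=\{[x]:x\in A_R\}.\end{equation}
In particular $C\cap A_L=C\cap A_R$. By symmetry, we may then assume that there exists $x\in A_L\setminus C$.

Since $x\notin A_R$, there is $(a,\gamma)\in L$ with $\gamma x\neq x$. It commutes with $[x]\in R$, so $x\cdot a=(\gamma-1)x\neq0$. By (\ref{BR}) we also have $A_L\cdot A_L=0$. Hence $A_L+2A\neq A$, and so $x\in J$. As $J\cdot J=0$, we get $a\notin J$. Therefore $P_L+2A=A$. Since $A/D$ is bounded, this and (\ref{D in}) yield $P_L=A$.

Now $2A\leq C\cap A_L\leq A_R$. Lemma~\ref{char lem}(a) and the choice of $x$ give $A_R\leq A_L$. But then $L=R$ by Proposition~\ref{regular prop}(a), a contradiction.
\end{proof}

\begin{proof}[Proof for torsion groups without elements of order two]
Take $(K,U,X)$ as in Theorem~\ref{thm1}, and let $W$ be $U$ or $X$. Suppose that the $p$-component $W_p$ is non-zero. It is $K$-reflexive, so $K_p\neq0$. From $\Hom(K,W)=0$, we see that $K_p$ is divisible and $W_p$ is reduced. A non-zero cyclic summand of $W_p$ is again reflexive, which forces $K_p\simeq\bZ(p^\infty)$.

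If $W_p$ had infinite cardinality $\mathfrak m$, then $W_p^*$ would map onto the group $W_p[p]^*$ of exponent $p$ and cardinality $2^{\mathfrak m}$, and so $|W_p^{**}|>\mathfrak m$. Hence $W_p$ is finite and $W^*\simeq\prod_pW_p$. If infinitely many primes occurred, then $W^*$ would map onto $\bQ$, hence onto one of these $K_p$, and $W^{**}$ would not be a torsion group. So $W$ is finite and $W^*\simeq W$. Now (3) gives $X=0$, and $L\simeq U^*\oplus K\simeq A$.
\end{proof}

\begin{proof}[Proof for all torsion groups]
Write $A=A_2\oplus A_o$, where $A_2$ is the $2$-component. Correspondingly $H=H_2\times H_o$. Being centralizers, the two bases decompose as $L=L_2\times L_o$ and $R=R_2\times R_o$. By the previous two cases, it suffices to show that $H_2\simeq\Hol(L_2)$ and $H_o\simeq\Hol(L_o)$.

The group $H_o$ has trivial center. So a direct factor of $H$ with abelian projection to $H_o$ lies in $H_2$.

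The normal subgroup $\tau(A_o)$ meets $A_2$ trivially. So it lies in $C_H(A_2)=A_2\times H_o$, and hence in $H_o$. Then $\tau(H_2)$ centralizes $A_o$, and its projection to $H_o$ is abelian. It follows that $\tau(H_2)=H_2$. Thus $\tau(L_2)=R_2$, and $\tau(L_o)$ projects onto $R_o$.

Both $L_2$ and $L_o$ are normal in $H$ and so characteristic in $L$. Hence $\Delta=\Delta_2\times\Delta_o$ and $H=H'\times H''$, where
\[ H'=L_2\Delta_2\simeq\Hol(L_2),\quad H''=L_o\Delta_o\simeq\Hol(L_o).\]
By Lemma~\ref{base lem}(b), we have $R_2\leq H'$ and $\tau(L_o)\leq H''$. So the projection of $H'$ to $H_o$ centralizes $L_o$ and $R_o$. It therefore lies in the abelian group $L_o\cap R_o$, and we get $H'\leq H_2$. Finally, $H_2\cap H''$ centralizes both $L_o$ and $L_2$, so it lies in $R_2\cap H''=1$. Thus $H_2=H'$ and $H_o\simeq H''$.
\end{proof}

\begin{proof}[Proof for infinite finitely generated groups]
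Let $T$ be the torsion subgroup of $A$, with $A/T\simeq\bZ^n$ and $n\geq1$. The natural map $H\rightarrow\Hol(\bZ^n)$ is onto with finite kernel. Both $L$ and $R$ are infinite, so their images are non-trivial normal subgroups. Each image then contains $m\bZ^n$ for some $m\geq1$. As they commute, both consist of translations. Let $F$ be the finite kernel on $L$, so that $L/F\simeq\bZ^n$.

Write a given $a\in A$ as $l\delta$ with $l\in L$ and $\delta\in\Delta$. Both $a$ and $l$ centralize $L/F$, so $\delta$ does too. Only finitely many automorphisms of the finitely generated group $L$ do so, whence $\delta$ has finite order. Its image in $\Hol(\bZ^n)$ is a translation and is therefore trivial. This shows that $P_L+T=A$. Since $P_L$ is invariant under $1+\Hom(A/T,T)$, we get $P_L=A$. Likewise $P_R=A$.

So $L=\{[x]:x\in A\}$ is abelian by Proposition~\ref{regular prop}(b). Since $T\leq J$, we have $T\cdot T=0$. Hence $F=\{[x]:x\in T\}\simeq T$, and $L\simeq T\oplus\bZ^n\simeq A$.
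\end{proof}

\subsection{Further questions}

In Theorem~\ref{thm1}, a non-abelian $G$ is never nilpotent, since it has an element inverting the non-zero subgroup $X$. This fails once elements of order two are allowed. The two holomorphs may then even be equal as permutation groups.

\begin{example}\label{ex mixed}
Let $S_1,S_2,S_3$ be disjoint infinite sets of odd primes. In the notation of Example~\ref{ex free}, put
\[ F=Q_{S_1}(1,0)+Q_{S_2}(0,1)+Q_{S_3}(1,1)\leq\bQ^2.\]
The $i$th summand consists of the elements of $F$ divisible by infinitely many primes in $S_i$. So every automorphism preserves the three lines, and $\Aut(F)=\{\pm1\}$. Also $F/2F$ has order four. Let $A=\bZ/2\bZ\oplus F$, and choose a non-symmetric biadditive map $\beta:F\times F\rightarrow\bZ/2\bZ$, regarded as a map $A\times A\rightarrow A$. Then
\[ x\circ y=x+y+\beta(x,y)\]
makes the set $A$ into a non-abelian group $G$ of nilpotency class two.

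Both $A$ and $G$ have torsion subgroup $\bZ/2\bZ$, with quotient $F$. For both, $x\mapsto-x$ is an automorphism, and the automorphisms trivial on $F$ are the maps $x\mapsto x+\chi(x)$ with $\chi\in\Hom(F,\bZ/2\bZ)$. So $\Aut(G)=\Aut(A)$. Since $\lambda(G)$ is a transitive subgroup of $\Hol(A)$, we conclude that $\Hol(G)=\Hol(A)$.
\end{example}

This leaves the following two questions.

\begin{question}
What is the analogue of Theorem~\ref{thm1} for mixed abelian groups with elements of order two?
\end{question}

\begin{question}
If $G$ is nilpotent and its holomorph is isomorphic to that of an abelian group, does $G$ have class at most two?
\end{question}

\end{document}
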